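\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\begin{document}

\title{An exact fragility law for network liquids and a flat reversibility window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the collective Monte Carlo dynamics of a harmonic glass model on an arbitrary network of constraints. The fragility is exactly linear in the configurational heat capacity at $T_g$, and it bounds the enthalpic hysteresis from above and below at every cooling rate. In the limit of weak non-covalent forces, the liquid is Arrhenius and the hysteresis vanishes if and only if the network has zero self-stress density and infinite compliance. For random networks the fragility is obtained in closed form, with a single minimum at the isostatic point. For two families of self-organized networks we prove that the minimum is a flat window of nonzero width.
\end{abstract}
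\maketitle

Glass-forming liquids differ widely in how abruptly they slow down on cooling. The usual measure is the fragility \cite{Angell}
\begin{equation}
m=\left.\frac{d\log_{10}\tau}{d(T_g/T)}\right|_{T=T_g},
\label{m}
\end{equation}
where $T_g$ is the temperature at which the relaxation time $\tau$ reaches a prescribed value. In chalcogenides, $m$ and the jump of heat capacity are smallest \cite{Tatsumisago} near the isostatic composition, where there are $n_c=3$ constraints per atom \cite{PT}. The non-reversing enthalpy nearly vanishes over a whole range of compositions, known as the reversibility window \cite{Chakravarty}.

Micoulaut \cite{Micoulaut} addressed these observations by applying the parallel Monte Carlo dynamics of Ref.~\cite{BPR} to two populations of independent oscillators. With an adiabatic closure he found minima of the hysteresis and of the fragility at $n_c=3$. Other theories infer the fragility from a configurational entropy through a relation of Adam--Gibbs type \cite{AG}. The closest work is that of Yan, D\"uring and Wyart \cite{YDW}, extended in Ref.~\cite{YW15} and reviewed in Ref.~\cite{Review}. They let the springs of a network switch rest length, and calculated the heat capacity in a mean-field approximation. They observed a fragility minimum in simulations, without deriving it. They also suggested that a rigidity window, if present, would behave throughout like the critical point.

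This Letter combines their elastic energy, taken with Gaussian rest lengths, with a collective dynamics of the kind used in Ref.~\cite{Micoulaut}. The resulting model needs no closure and no assumption relating $\tau$ to entropy. For any network we obtain the fragility [Eq.~(\ref{law})], two-sided bounds on the hysteresis [Eq.~(\ref{Hm})], and a necessary and sufficient condition for strong, reversible behaviour [Eq.~(\ref{crit})]. We then compute the fragility of random networks at all compositions [Eqs.~(\ref{stressed}) and (\ref{flex})]. Finally we prove that self-organized networks have a flat window, which establishes the suggestion of Ref.~\cite{YDW} within this model.

Consider $N$ atoms in $d$ dimensions with $M=n_cN$ stretching or bending constraints, and let $\rho=n_c/d$. The $M\times dN$ rigidity matrix $R$ converts atomic displacements $u$ into changes of bond lengths and angles. Each constraint has a misfit, which represents the local bonding configuration. The misfits $y\in\mathbb R^M$ are the slow variables and have a standard Gaussian a priori weight. The potential is
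\begin{equation}
V=\tfrac12\Omega^2|Ru-y|^2+\tfrac12\omega^2|u|^2 .
\end{equation}
As in Ref.~\cite{Micoulaut}, $\Omega$ is the Keating frequency and $\omega$ the frequency that weak forces give to floppy modes. We set $k_B=\omega=1$ and $\alpha=\omega^2/\Omega^2$.

The fast variables $u$ contribute a vibrational free energy independent of $y$. Minimizing over them leaves the energy per constraint
\begin{equation}
E=\tfrac12\langle\lambda y^2\rangle,\qquad \lambda_j=\frac1{\alpha+\mu_j}.
\end{equation}
Here $\mu_j$ are the eigenvalues of $RR^T$, $y_j$ are the components of $y$ in its eigenbasis, and $\langle\cdot\rangle=M^{-1}\sum_j$. We always let $N\to\infty$ first, along a subsequence if necessary, so that the distribution of the $\mu_j$ has a limit $\nu$.

{\em Glass transition:} In each unit of time we attempt $M$ collective moves
\begin{equation}
y\to\sqrt{1-h}\,y+\sqrt h\,\xi,\qquad h=\ell/M,
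\end{equation}
with $\xi$ a standard Gaussian vector. This move is reversible for the a priori weight \cite{pCN}. It renews the equivalent of $\ell$ constraints, and $\ell$ is taken to be independent of composition. A move that changes the total energy by $\Delta$ is accepted with probability $\min(1,e^{-\beta\Delta})$, where $\beta=1/T$.

We take the large-$M$ limit as in Refs.~\cite{BPR,JLM}. For bounded $F(\lambda)$, a proposal changes $\sum_jF_jy_j^2$ by
\[
\Delta_F=\ell\langle F(\xi^2-y^2)\rangle+2\sqrt{h(1-h)}\sum_jF_jy_j\xi_j .
\]
The first term has fluctuations of order $M^{-1/2}$ and the second is Gaussian. Hence $\Delta_F$ and $\Delta=\Delta_\lambda/2$ become jointly Gaussian, with covariance $2\ell\langle F\lambda y^2\rangle$. The mean and variance of $\Delta$ are
\[
a=\tfrac\ell2\langle\lambda(1-y^2)\rangle,\qquad \sigma^2=\ell\langle\lambda^2y^2\rangle .
\]
Let $A$ be the acceptance probability, and $B$ the part of it due to moves with $\Delta>0$. Gaussian integration by parts gives
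\[
\frac{d}{dt}\langle Fy^2\rangle=\ell A\langle F(1-y^2)\rangle-2\ell\beta B\langle F\lambda y^2\rangle,
\]
up to a noise of variance $O(t/M)$. Since $F$ is arbitrary, the mean square $v(\lambda,t)$ of the modes of stiffness $\lambda$ obeys a closed equation. Write $v=1/(1+b\lambda)$, so that $b(\lambda,t)$ is the inverse fictive temperature of those modes. The equation is then
\begin{equation}
\dot b=\ell A\,(1+b\lambda)(\beta_e-b),\qquad \beta_e=2\beta B/A .
\label{evol}
\end{equation}

To evaluate $\beta_e$, put $\eta=a/\sigma$, $\eta'=\beta\sigma-\eta$ and $\Psi(z)=\int_0^\infty e^{-zw-w^2/2}dw$. Then
\[
A=\frac{e^{-\eta^2/2}}{\sqrt{2\pi}}[\Psi(\eta)+\Psi(\eta')],\qquad
B=\frac{e^{-\eta^2/2}}{\sqrt{2\pi}}\Psi(\eta').
\]
Let a bar denote the average over modes with weight $\lambda^2v$. One has $\bar b=2\eta/\sigma$, and substitution gives
\begin{align}
\beta_e&=(1-\vartheta)\,\bar b+\vartheta\beta,\label{convex}\\
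\vartheta&=\frac{2[\eta\Psi(\eta)-\eta'\Psi(\eta')]}{(\eta-\eta')[\Psi(\eta)+\Psi(\eta')]},\nonumber\\
1-\vartheta&=\frac{\beta\sigma\,[\Psi(\eta')-\Psi(\eta)]}{(\eta-\eta')[\Psi(\eta)+\Psi(\eta')]}.\nonumber
\end{align}
The function $\Psi$ has negative derivative, and $z\Psi(z)=1+\Psi'(z)$ has positive derivative. So $\vartheta$ is continuous, including at $\eta=\eta'$, and $0<\vartheta<1$. Equations (\ref{evol}) and (\ref{convex}) thus obey a maximum principle: if an interval contains $\beta(t)$ at all times and every $b$ initially, it contains every $b$ at all times.

In equilibrium $b=\beta$ and $\eta=\eta'=\beta\sigma/2$. With $x=\beta\lambda$,
\begin{equation}
A={\rm erfc}\sqrt W,\quad W=\frac{\ell\Phi}8,\quad
\Phi=\Big\langle\frac{x^2}{1+x}\Big\rangle .
\label{W}
\end{equation}
We define $T_g$ by $A=10^{-16}$, which gives $W_g\simeq34.5$. Since $\Phi$ increases with $\beta$ from $0$ to $\infty$, $T_g$ is the unique solution of $\Phi=\varphi\equiv8W_g/\ell$. The configurational heat capacity per constraint is
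\begin{equation}
c(T)=\frac{dE}{dT}=\frac12\Big\langle\frac{x^2}{(1+x)^2}\Big\rangle,
\label{c}
\end{equation}
which is the expression found in Ref.~\cite{YDW}. We write $c_g=c(T_g)$.

Now consider a cycle that starts in equilibrium. The ratio $T_g/T$ rises monotonically from $1/r$ to $r>1$ and returns monotonically, following any prescribed continuous schedule. Let $t_c$ be its duration and $t_*>0$ the time spent below $T_g$. The hysteresis is the dimensionless area
\[
H=\int|E_{\rm cool}-E_{\rm heat}|\,d\beta .
\]
The area measured against $T$, as in Ref.~\cite{Micoulaut}, equals $T_g^2H$ to within a factor $r^2$. Until Eq.~(\ref{sum}) we use units in which $T_g=1$, so that $2c_g=\langle\lambda^2/(1+\lambda)^2\rangle$.

By the maximum principle, $b\in[1/r,r]$. So $E$ stays between its equilibrium values at the two ends of the cycle, and
\begin{equation}
H\le\frac{(r-1/r)^2}2\Big\langle\frac{\lambda^2}{(1+\lambda/r)(1+r\lambda)}\Big\rangle
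\le\Big(r-\frac1r\Big)^2c_g .
\label{upper}
\end{equation}

For a lower bound, note that $8W_g/r\le\sigma^2\le8rW_g$. The pair $(\eta,\eta')$ therefore stays in a compact set that depends only on $r$. On this set $A\ge A_->0$ and $\vartheta\ge\vartheta_->0$. While $\beta\ge1$, Eq.~(\ref{convex}) gives $\beta_e-1/r\ge\vartheta_-(1-1/r)$. By Eq.~(\ref{evol}), at the end of this period every mode satisfies
\[
b-1/r\ge b_*\equiv\vartheta_-(1-1/r)(1-e^{-\ell A_-t_*}).
\]
By then the energy has dropped by
\begin{equation}
\frac12\Big\langle\frac{\lambda^2(b-1/r)}{(1+\lambda/r)(1+b\lambda)}\Big\rangle\ge\frac{b_*c_g}r .
\label{drop}
\end{equation}

Such a drop cannot occur without dissipation. Up to a constant the entropy is $S=\frac12\langle\ln v-v\rangle$. Equation (\ref{evol}) gives $\dot E=\frac12A\sigma^2\vartheta(\bar b-\beta)$ and
\begin{align*}
\dot S-\beta\dot E&=\tfrac12A\sigma^2\,\overline{(b-\beta)(b-\beta_e)}\\
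&\ge\tfrac12A\sigma^2\vartheta(\bar b-\beta)^2\ge\dot E^2/(4rW_g).
\end{align*}
The time integral of the left side is $\int E\dot\beta\,dt$ plus the change of $S-E/r$. The first term is at most $H$. The second is not positive, because the initial state maximizes $S-E/r$. Equation (\ref{drop}) and the Cauchy--Schwarz inequality then yield
\begin{equation}
H\ge\frac{b_*^2}{4r^3W_gt_c}\,c_g^2 .
\label{lower}
\end{equation}

For a weak modulation $\beta=1+\epsilon\cos\varpi t$ there is also an identity. To first order, $\dot b=-\mathcal L(b-\beta)$, where
\[
\mathcal Lz=\ell A(1+\lambda)[z-(1-\vartheta)\bar z].
\]
The operator $\mathcal L$ is symmetric and positive for the scalar product $(z,z')=\frac12\langle\lambda^2v^2zz'\rangle$. The energy deviates from its value at $T_g$ by $-(1,b-1)$, and $(1,1)=c_g$. The response is therefore a positive mixture of Debye processes of total weight $c_g$. A process of rate $\Gamma$ and unit weight has loop area $\pi\epsilon^2\varpi\Gamma/(\varpi^2+\Gamma^2)$. To order $\epsilon^2$,
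\begin{equation}
\int H(\varpi)\,d\ln\varpi=\tfrac12\pi^2\epsilon^2c_g .
\label{sum}
\end{equation}

{\em Dynamics:} The integration by parts used above also applies to $\sum_jF_jy_j(0)y_j(t)$. It shows that the equilibrium autocorrelation of a mode decays as $e^{-(1+x)t/\tau}$, with
\begin{equation}
\tau=\frac{2}{\ell\,{\rm erfc}\sqrt W}.
\end{equation}
This common time scale is our relaxation time. The factor $1+x$ would change the slope in Eq.~(\ref{m}) by less than $\log_{10}e$.

Differentiating Eq.~(\ref{W}) gives
\begin{equation}
\beta\,d\Phi/d\beta=\Phi+2c .
\label{dPhi}
\end{equation}
Therefore, for every network and every $\alpha$,
\begin{equation}
m=m_0(1+\delta),\qquad \delta=2c_g/\varphi,
\label{law}
\end{equation}
where
\[
m_0=\frac{\sqrt{W_g}\,e^{-W_g}}{\sqrt\pi\,\ln10\;{\rm erfc}\sqrt{W_g}}\simeq15.2 .
\]
The empirical correlation between fragility and heat capacity \cite{Angell} is here an identity. Its origin is that the activation energy $TW$ equals $\frac\ell4[E(\infty)-E(T)]$, and so grows as the liquid descends in its landscape. Comparing Eqs.~(\ref{W}) and (\ref{c}) shows that $0<\delta<1$. Modes with $x\gg1$ give the Arrhenius law $W\propto1/T$, and modes with $x\ll1$ give B\"assler's law $W\propto1/T^2$ \cite{Bassler}.

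Equations (\ref{upper}) and (\ref{lower}) become
\begin{equation}
C_1(m-m_0)^2\le H\le C_2(m-m_0).
\label{Hm}
\end{equation}
The positive constants $C_1$ and $C_2$ depend on $\ell$ and on the schedule, but not on the network or on $\alpha$. By Eq.~(\ref{sum}), the frequency-integrated hysteresis is exactly proportional to $m-m_0$.

The oscillators of Ref.~\cite{Micoulaut} correspond to the limit $x\gg1$. In the closed equation used there, composition enters through a single energy $V_0$, and the evolution of $V/V_0$ involves only $T/V_0$. If $T_g$ is fixed by a relaxation time, all compositions of that model have the same fragility. What is minimal there at $n_c=3$ is the activation energy. A minimum of $m$ needs the further ingredient supplied here by the spectrum of $R$.

{\em Rigidity:} Two numbers decide the behaviour as $\alpha\to0$:
\[
s=\nu(\{0\}),\qquad \chi=\langle\mu^{-1}\rangle=\int_0^\infty\nu([0,z])\frac{dz}{z^2}.
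\]
The first is the density of self-stress states. The second is a compliance, since $(RR^T)^{-1}_{ii}$ is the least squared displacement that accommodates a unit change of constraint $i$ alone. There are three cases.

(i) Stressed networks, $s>0$. Put $X=\beta_g/\alpha$. It is bounded because $sX^2/(1+X)\le\varphi$. For $\mu>0$ one has $x=X\alpha/(\alpha+\mu)\to0$. By dominated convergence, $sX^2/(1+X)\to\varphi$ and $\delta-1/(1+X)\to0$. The limit of $\delta$ thus solves
\begin{equation}
\varphi\,\delta=s\,(1-\delta)^2 .
\label{stressed}
\end{equation}
It is positive, increases with $s$, and depends on nothing else in the network.

(ii) Flexible networks, $\chi<\infty$. Here $\Phi$ tends to $\langle\beta^2/[\mu(\mu+\beta)]\rangle$, which is finite and strictly increasing in $\beta$. Hence $\beta_g$ has a positive limit $\beta_0$, and $\varphi\delta\to\langle\beta_0^2/(\mu+\beta_0)^2\rangle>0$.

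(iii) Marginal networks, $s=0$ and $\chi=\infty$. At any fixed $\beta$, $\Phi\ge\beta\langle(\alpha+\mu)^{-1}\rangle-1\to\infty$. So $\beta_g\to0$, and
\[
\varphi\delta\le\langle\beta_g^2/(\beta_g+\mu)^2\rangle\to s=0 .
\]
Moreover $c(T)\le\max(1,T_g^2/T^2)\,c_g\to0$ at fixed $T/T_g$. Equation (\ref{dPhi}) then gives $W\to W_gT_g/T$, so the activation energy is constant along the whole Angell plot.

Together with Eq.~(\ref{Hm}), this proves that for every schedule, as $\alpha\to0$,
\begin{equation}
m\to m_0\iff H\to0\iff s=0\ \text{and}\ \chi=\infty .
\label{crit}
\end{equation}

Adding a constraint borders $RR^T$ with one row and one column. By eigenvalue interlacing, $\sum_j(z+\mu_j)^{-1}$ increases for every $z>0$. Hence $\rho s$ and $\rho\chi$ never decrease. Along any sequence of additions, the flexible, marginal and stressed networks therefore occupy three consecutive intervals, some of which may be empty or reduced to a point.

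{\em Random networks:} As a mean-field network, let $R$ have independent centred Gaussian entries of variance $1/(dN)$. The function $g(z)=\langle(z+\mu)^{-1}\rangle$ then obeys \cite{MP}
\begin{equation}
1/g=z+1/(1+\rho g).
\label{MPeq}
\end{equation}
It follows that $\chi=1/(1-\rho)$ for $\rho<1$, that $\rho=1$ is marginal, and that $s=1-1/\rho$ for $\rho>1$. In the last case Eq.~(\ref{stressed}) gives the fragility.

For any $\rho$,
\[
\Phi=\beta[g(\alpha)-g(\alpha+\beta)],\qquad 2c=-\beta^2g'(\alpha+\beta).
\]
For $\rho<1$, let $\alpha\to0$ and write $g(\beta_g)=(1-w)/(1-\rho)$ with $0<w<1$. Equation (\ref{MPeq}) gives $\beta_g=(1-\rho)^2w/[(1-w)(1-\rho w)]$, and then
\[
\varphi=\frac{(1-\rho)w^2}{(1-w)(1-\rho w)},\qquad
\delta=\frac{(1-w)(1-\rho w)}{1-\rho w^2}.
\]
These expressions satisfy
\begin{equation}
(1-\delta)^2=\varphi\delta(1-\rho)+\varphi\rho\,\delta^2\Big(\varphi+\frac4{1-\rho}\Big).
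\label{flex}
\end{equation}
Indeed both sides equal $w^2(1+\rho-2\rho w)^2/(1-\rho w^2)^2$.

For $0<\delta<1$, the left side of Eq.~(\ref{flex}) decreases with $\delta$ and the right side increases, so the root is unique. The derivative of the right side with respect to $\rho$ is
\[
\varphi\delta\,[\varphi\delta+4\delta/(1-\rho)^2-1].
\]
If the bracket were not positive at the root, Eq.~(\ref{flex}) would imply $(1-\delta)^2\le\varphi\delta\le1-4\delta$, which is impossible.

Thus, for every $\ell$, the fragility strictly decreases for $n_c<d$ and strictly increases for $n_c>d$. So does the integrated hysteresis (\ref{sum}). The minimum is an asymmetric cusp:
\[
\delta\simeq\tfrac12\sqrt{(1-\rho)/\varphi}\ \ (\rho\to1^-),\quad
\delta\simeq(\rho-1)/\varphi\ \ (\rho\to1^+).
\]

Weak forces round this cusp. Take $\rho-1=\zeta\alpha^{1/3}$ with $\zeta>0$ fixed. For small $z$, Eq.~(\ref{MPeq}) gives $2zg\simeq\rho-1+[(\rho-1)^2+4z]^{1/2}$. Hence $\beta_g\simeq\varphi\alpha^{2/3}/\zeta$ and
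\[
\varphi\delta\simeq\alpha^{1/3}\zeta\,\frac{(1+\kappa)^2}{4\kappa},\qquad \kappa=\sqrt{1+4\varphi/\zeta^3}.
\]
This scaling function is smallest at $\kappa=3+\sqrt6$, where $\rho-1\simeq0.52(\alpha\varphi)^{1/3}$ and $\delta\simeq0.99(\alpha/\varphi^2)^{1/3}$. A shift of the heat capacity minimum toward the stressed side was seen numerically in Ref.~\cite{YDW}.

{\em Intermediate phase:} Can the marginal interval have nonzero width? We use the self-organization rule of Thorpe {\em et al.} \cite{TJCP} on an $L\times L$ rhombus of the regular triangular lattice, with central forces and free boundaries. The bonds receive independent labels, uniform in $[0,1]$, and are inspected in that order. A bond is kept if its row of $R$ is independent of those already kept. This first stage ends at $M=2N-3$, that is, at $\rho=1$. The rejected bonds are added afterwards.

We show that almost surely there is a $\rho_1$ with $0<\rho_1<1$ such that, as $\alpha\to0$,
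\begin{equation}
\begin{array}{lll}
m>m_0,& H>0 &\text{for }\rho<\rho_1\text{ and }\rho>1,\\
m=m_0,& H=0 &\text{for }\rho_1<\rho\le1 .
\end{array}
\label{window}
\end{equation}
By Eq.~(\ref{crit}) and the ordering of the three intervals, it is enough to establish the following three facts.

First, $s=0$ exactly when $\rho\le1$. We use a determinant argument due to L\"uck \cite{Luck}. During the first stage, $2RR^T$ is a positive definite integer matrix, so $\prod_j2\mu_j\ge1$. Also $\mu_j\le12$. The fraction of eigenvalues below $z<1/2$ is then at most $\ln24/\ln(1/2z)$, which gives $s=0$. Each later bond adds one zero eigenvalue and, by interlacing, at most one eigenvalue below $z$. So $s=1-1/\rho$ for $\rho>1$, and Eq.~(\ref{stressed}) applies.

Second, $\chi<\infty$ at small $\rho$. Stop at label $p$, and consider the clusters of bonds with labels at most $p$. The matrix $RR^T$ splits into one block per cluster. In a cluster of $n$ bonds, the determinant bound gives $\mu\ge24^{-n}$. Each bond touches ten others, so a given bond lies in such a cluster with probability at most $(10ep)^n$. For $240\,ep<1$, the ergodic theorem gives $\sum_j\mu_j^{-1}=O(N)$. Isolated bonds are always kept, so $\rho>0$ at this stage.

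Third, $\chi=\infty$ for some $\rho<1$. Stop at a label $p<1$ close to $1$. Isolated sites each carry two zero modes, so $\rho\le1-(1-p)^6<1$. Call a unit cell complete if its four sides and its short diagonal all have labels at most $p$. Complete cells are rigid, and two that share a side are mutually rigid. They form a finitely dependent site percolation of density $p^5$. For $p$ close enough to $1$, one of its clusters covers a set $\mathcal C$ of at least $N/2$ sites, except with probability exponentially small in $L$ \cite{LSS}. The kept bonds span the same rows as all bonds with labels at most $p$. Every zero mode $u_0$ of $R$ is therefore a rigid motion on $\mathcal C$.

We now adapt Peierls' long-wavelength argument, and the trial-mode counting of Ref.~\cite{WNW}, to a network that also has floppy modes. Let $\mathcal P$ be the space of real displacement fields spanned by the $L$-periodic plane waves of wave number at most $q$. Then $\dim\mathcal P\ge K_1q^2N$ and $|Ru|^2\le K_2q^2|u|^2$ on $\mathcal P$, with absolute constants $K_1$ and $K_2$.

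The projector onto $\mathcal P$ has a constant diagonal. So the quadratic form $|u|^2_{\mathcal C}=\sum_{i\in\mathcal C}|u_i|^2$ on $\mathcal P$ has mean eigenvalue at least $1/2$. Its eigenvalues lie in $[0,1]$, so at least a third of them are $\ge1/4$. In the span of the corresponding eigenvectors, impose orthogonality on $\mathcal C$ to the three rigid motions. This leaves a space $\mathcal P'$ of dimension at least $\frac13\dim\mathcal P-3$. For $u\in\mathcal P'$ and $u_0\in\ker R$,
\[
|u+u_0|^2\ge|u|^2_{\mathcal C}\ge\tfrac14|u|^2,\qquad |R(u+u_0)|^2\le K_2q^2|u|^2 .
\]
Apply the min--max principle on $\mathcal P'\oplus\ker R$. It shows that $R^TR$, and hence $RR^T$, has at least $\dim\mathcal P'$ nonzero eigenvalues not exceeding $4K_2q^2$. Thus $\nu([0,z])\ge{\rm const}\times z$ for small $z$, and $\chi=\infty$. This completes the proof of (\ref{window}).

The window is not special to two dimensions. On the hypercubic lattice with $d\ge2$, let each bond constrain all $d$ components of the relative displacement of its ends. The same rule now builds a forest whose trees span the percolation clusters \cite{Chubynsky}. The determinant argument again gives $s=0$ up to $\rho=1$. A tree of $n$ sites has $\mu\ge n^{-2}$. Below the percolation threshold $p_c$, cluster sizes have exponential tails \cite{Grimmett}, so $\chi<\infty$.

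Above $p_c$, a fixed positive fraction of the sites lies in arbitrarily large trees. Cut each large tree into connected pieces of between $k$ and $(2d+1)k$ sites, by repeatedly removing a minimal branch with at least $k$ sites and joining the remainder to the last piece. Contracting the pieces gives another tree. Its Laplacian has mean eigenvalue below $2$, so at least half of its eigenvalues are at most $4$. Trial fields constant on each piece then give $\nu([0,4/k])\ge{\rm const}/k$, and $\chi=\infty$. The window extends exactly from the percolation threshold to $\rho=1$.

The Maxwell count $n_c=d$ is thus not necessary for strong, reversible behaviour. Nor is it sufficient. A randomly diluted triangular lattice contains fully braced hexagons with positive density, so it has $s>0$ at every concentration.

{\em Comparison with experiment.} We make no fit, and compare only published trends. The joint minima of heat capacity jump and viscous activation energy in Ge--As--Se \cite{Tatsumisago} are in line with Eq.~(\ref{law}). The wide minima of non-reversing enthalpy, with values near zero \cite{Chakravarty}, have the shape of (\ref{window}). So does the broad fragility minimum of homogenized As--Se melts \cite{Ravindren}. The value $m=14.8(5)$ reported for Ge--Se \cite{Gunasekera} is close to $m_0$, although $m_0$ mainly reflects the sixteen decades used to define $T_g$.

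A sharper test follows from Eqs.~(\ref{sum}) and (\ref{law}). Within one chemical family, $m-m_0$ should be proportional to the heat capacity jump per constraint, and to the frequency-integrated loss per constraint in modulated calorimetry.

These results have limits. They concern collective moves, and we have not proved them for the single-flip dynamics of Ref.~\cite{YDW}. The bound $m<2m_0$ excludes very fragile liquids. The window is strictly flat only as $\alpha\to0$, and realistic values $\alpha\approx0.01$--$0.05$ \cite{YDW} will round it appreciably. The topology is frozen, whereas weak forces can remove the rigidity window when the topology equilibrates \cite{YW14}. Finally, Eq.~(\ref{crit}) holds for three-dimensional Keating networks, but we have not proved that self-organized networks of that type are marginal over a finite range.

In summary, the link between rigidity, fragility and enthalpic changes can be derived exactly from a Monte Carlo dynamics on the network itself. The heat capacity at $T_g$ fixes the fragility and bounds the hysteresis. With vanishing weak forces, strong and reversible glass formation occurs precisely when the network is free of stress and infinitely compliant. Random networks meet this condition only at the isostatic point, while the self-organized networks studied here meet it over a whole window.

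\end{document}
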